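# FERROMAGNETIC ORDER IN DILUTED CRYSTAL MAGNETS WITH UNDAMPED RKKY INTERACTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spontaneous magnetization is proved for the three-dimensional site-diluted Ising model with the full Ruderman–Kittel–Kasuya–Yosida (RKKY) interaction, with no cutoff, damping or mean-field approximation. For almost every Fermi wave number at which the saturated state satisfies the Luttinger–Tisza stability condition, the critical concentration is strictly less than one. The condition is verified for the face centered (fcc) and body centered (bcc) cubic lattices near one electron per site, with the sign of the coupling used by Belokon, Nefedev and Savunov. With the opposite sign it is verified for every Bravais lattice at low electron density.

Whether a diluted magnet with RKKY exchange [1] is ferromagnetic has mostly been studied by approximate methods. Belokon, Nefedev and Savunov [2] replaced the distribution of exchange fields by a Gaussian and then by a rectangular one. At one electron per site they predicted ferromagnetism above the concentrations 0.32 (fcc) and 0.35 (bcc). Later phase diagrams come from Monte Carlo simulation [3] and molecular field theory [4].

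The rigorous contour methods descending from Peierls [5] treat absolutely summable couplings. They cover power laws $r^{-s}$ with $s>3$ [6], including certain competing ones [7]. The RKKY coupling changes sign at all distances and is not absolutely summable. Its tail cannot simply be neglected, since an arbitrarily weak antiferromagnetic tail with $3<s\le4$ destroys the magnetization [8]. To our knowledge, ferromagnetism has not been proved for the undamped three-dimensional RKKY model even without dilution.

The obstacle is a possible modulation of the spins with wave number $2k_F$. It could change the energy of a domain wall by its area times the logarithm of its size. Bruno [9] met a related obstacle, the unknown structure factor near $2k_F$, in two-dimensional Heisenberg systems. We show that the Kohn singularity [10] itself excludes such modulations for most $k_F$, and we use this to carry out a contour argument.

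## 1. MODEL AND STABILITY CONDITION

Take a three-dimensional Bravais lattice with cell volume $v$ and reciprocal vectors $G$. Put $\kappa=2k_F$ and

$$J(x)=A\,F(\kappa|x|),\qquad F(r)=\frac{r\cos r-\sin r}{r^4},\qquad J(0)=0 .$$

The sign $A=1$ is that of [2]. The sign $A=-1$ is the usual one, ferromagnetic at short distances.

The occupation numbers $\eta_x\in\{0,1\}$ are quenched and independent, with mean $p$. Every site carries $\sigma_x=\pm1$, and $s_x=\eta_x\sigma_x$. At temperature $T=1/\beta$ define, along growing cubes $\Lambda$,

$$P(h)=\lim_\Lambda\frac{T}{|\Lambda|}\,\mathbb E\ln\sum_\sigma\exp\Big\{\frac\beta2\sum_{x,y\in\Lambda}J(x-y)s_xs_y+\beta h\sum_{x\in\Lambda}s_x\Big\}.$$

The spontaneous magnetization per site is the right derivative $M=P'(0+)\in[0,p]$. The critical concentration $p_c$ is the infimum of those $p$ for which $M>0$ at some $T>0$.

Let $\hat J(q)$ be the lattice Fourier transform of $J$. The existence of $\hat J$ and $P$ is shown below. We call $\kappa$ *stable* if it differs from every $|G|$ and, for some $c>0$,

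$$\hat J(0)-\hat J(q)\ge c|q|^2\quad\text{in the Brillouin zone.}\tag{1}$$

This is the strict form of the Luttinger–Tisza condition [11].

**Theorem 1.** *Let $I$ be a compact interval of stable values. There are $c,C>0$ with the following property. For any $T>0$ and $0<p\le1$, put*

$$\varepsilon=\exp\Big\{-c\min\Big(\frac1T,\ \sqrt{\ln\frac1{1-p}}\Big)\Big\}.$$

*Then $M\ge p-C\varepsilon$ for all $\kappa\in I$ outside a set of Lebesgue measure at most $C\varepsilon$.*

**Corollary.** *For almost every stable $\kappa$ one has $p_c<1$. Moreover, the fraction of the square $0<T,\,1-p<r$ on which $M\ge p-C\varepsilon$ tends to one as $r\to0$.*

**Notation.** A primitive basis identifies the lattice with $\mathbb Z^3$. Cubes, nearest-neighbor bonds and distances between sets refer to $\mathbb Z^3$ with its maximum norm. We choose the unit of length so that the Euclidean length $|x|$ is at least this norm. Integrals over the Brillouin zone are normalized. Constants $c,C$ depend only on the lattice and on $I$.

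The letter $R$ always denotes a power of two. An *$R$-tile* is a cube of the standard partition of $\mathbb Z^3$ into cubes of side $R$. Take a smooth $\chi$ equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$, and set

$$J_{\le R}(x)=J(x)\chi(|x|/R),\qquad J_R=J_{\le R}-J_{\le R/2},\qquad \hat J=\sum_{R\ge2}\hat J_R .$$

The distance to the Kohn surface is $d(q)=\min_G\big||q+G|-\kappa\big|$.

We use the Lindhard formula [1]. The Fourier transform of $F(\kappa|x|)$ in $\mathbb R^3$ is $-4\pi\kappa^{-3}\lambda(k^2)$, where

$$\lambda(k^2)=\frac12+\frac{\kappa^2-k^2}{4k\kappa}\ln\Big|\frac{\kappa+k}{\kappa-k}\Big| .\tag{2}$$

**Lemma 1.** *Let $\kappa$ range over a compact interval in $(0,\infty)$.*

*(a) One has $|\hat J_R(q)|\le CR^{-1}(1+Rd(q))^{-4}$.*

*(b) Put $g(t)=t\ln(1/|t|)$ and $k_G=|q+G|$. Then*

$$\hat J(q)=\sum_G{}'\ \frac{2\pi}{vk_G^4}\,g\big(A(k_G-\kappa)\big)+r(\kappa,q).$$

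*The sum is over those $G$ for which $k_G$ lies in a fixed, slightly larger interval. The derivative $\partial_\kappa r$ is Hölder continuous in $\kappa$ with exponent $1/2$, uniformly in $q$.*

*(c) The stable values form an open set. On $I$, inequality (1) holds with a uniform constant for $J$ and for all $J_{\le R}$ with $R$ large.*

*Proof.* As a function of the radius, $J_R$ is the real part of $e^{i\kappa r}a_R(r)$. Here $a_R$ is supported in $[R/4,R]$, and $|a_R^{(j)}|\le C_jR^{-3-j}$. The transform in $\mathbb R^3$ is $(4\pi/k)\int r\sin(kr)J_R(r)\,dr$. Integration by parts bounds it by

$$C_NR^{-1}(1+R|k-\kappa|)^{-N}\quad\text{for every }N.\tag{3}$$

For $k<\kappa/2$ one integrates by parts along each ray before taking the angular integral. Each derivative in $\kappa$ or in the wave vector costs at most a factor $R$. Poisson summation gives (a).

The same bounds show that the $G$ omitted in (b) contribute a function with bounded second derivative in $\kappa$. Each remaining $G$ contributes $-4\pi A\lambda(k_G^2)/(v\kappa^3)$ plus a smooth function, which comes from removing $J_{\le1}$. Freeze the coefficient of $g(\kappa-k_G)$ at $\kappa=k_G$. The error is a smooth multiple of $t^2\ln|t|$, where $t=\kappa-k_G$. Since $g$ is odd, (b) follows.

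By (a), $\hat J$ is jointly continuous and $|\hat J-\hat J_{\le R}|\le C/R$. For stable $\kappa$, the distance $d$ is bounded below near $q=0$. There the second $q$-derivatives also converge uniformly and are continuous in $\kappa$. All the transforms are even in $q$, so (c) follows. ∎

Thus replacing $J$ by $J_{\le R}$ changes the energy per site of any configuration by at most $C/R$. The existence of $P$ follows from its existence for finite-range interactions.

From now on $T\le1$. For $T>1$, Theorem 1 holds trivially after enlarging $C$.

## 2. STRUCTURE FACTOR NEAR THE KOHN SURFACE

Let $Q$ be an $R$-tile, and let $s_Q=1_Qs$. Define

$$e(\kappa)=\frac{\langle s_Q,Js_Q\rangle}{2R^3},\qquad P_Q(\kappa)=\frac T{R^3}\ln\sum_{\sigma_Q}e^{\beta R^3e(\kappa)},\qquad P_R=\mathbb EP_Q .$$

Then $|P_R|\le C$, uniformly in $T\le1$ and $p$.

Fix a small $\delta_0>0$ and a constant $b\ge4$, to be chosen below. Put $\delta_j=\delta_0b^{-2j}$, and let $n$ be the largest index with $\delta_n\ge R^{-1/10}$. The *test values* are $\kappa$, $\kappa-A\delta_j/b$ and $\kappa+A\delta_j$, for $0\le j<n$. With $\zeta=R^{-1/5}$, call the tile

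- *$\eta$-bad* if $|P_Q(\kappa')-P_R(\kappa')|>\zeta$ for some test value $\kappa'$;
- *$\sigma$-bad* if $e(\kappa')-e(\kappa)>P_Q(\kappa')-P_Q(\kappa)+\zeta$ for some test value $\kappa'$;
- *good* if it is neither.

Changing one $\eta_x$ changes $P_Q$ by at most $CR^{-3}\ln R$. For large $R$, the bounded differences inequality [12] gives

$$\mathbb P(Q\text{ is }\eta\text{-bad})\le C\ln R\;e^{-c\zeta^2R^3/\ln^2R}\le e^{-R^{5/2}}.\tag{4}$$

Let $\mu_Q$ be the Gibbs measure of the isolated tile. Under $\mu_Q$, the mean of $e^{\beta R^3[e(\kappa')-e(\kappa)]}$ is $e^{\beta R^3[P_Q(\kappa')-P_Q(\kappa)]}$. By Markov's inequality, for every $\eta$,

$$\mu_Q(Q\text{ is }\sigma\text{-bad})\le C\ln R\;e^{-\beta R^{14/5}}.\tag{5}$$

**Lemma 2.** *There is $\alpha\in(0,1/20)$ with the following property. For all $T\le1$, all $p$ and all large $R$, there is a set $\mathcal N_R\subset I$ of measure at most $CR^{-\alpha}$ such that, for $\kappa\in I\setminus\mathcal N_R$, every good tile satisfies*

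$$\int_{d(q)\le R^{-1/10}}|\hat s_Q(q)|^2\,dq\le R^{3-\alpha}.\tag{6}$$

*Proof.* Introduce the asymmetric second difference

$$\Delta_\delta f(\kappa)=\frac{f(\kappa-A\delta/b)-f(\kappa)}{\delta/b}+\frac{f(\kappa+A\delta)-f(\kappa)}{\delta}.$$

For $f=g(A(k-\kappa))$ and $\tau=A(k-\kappa)/\delta$, it equals

$$\int_{\tau-1}^{\tau}\ln|x|\,dx-b\int_\tau^{\tau+1/b}\ln|x|\,dx .$$

The first integral is at least $-2$, and it is at least $\ln(|\tau|-1)$ when $|\tau|\ge2$. The subtracted term is at most $\ln(|\tau|+1/b)$. So the expression is at least $\ln b-3$ for $|\tau|\le1/b$, and at least $-C/(1+|\tau|)$ everywhere. Lemma 1(b) now gives, with constants independent of $b$,

$$\Delta_\delta\hat J(q)\ge c\ln b\;1_{\{d\le\delta/b\}}-\frac{C\delta}{\delta+d}-C\delta^{1/2}.\tag{7}$$

Let $dS=R^{-3}|\hat s_Q|^2dq$. This measure has mass at most one, and $e=\frac12\int\hat J\,dS$. Put

$$X_j=\int\frac{\delta_j}{\delta_j+d}\,dS .$$

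Where $d>\delta_j/b$, the integrand of $X_{j+1}$ is at most $2/b$ times that of $X_j$. Hence

$$X_{j+1}\le S\{d\le\delta_j/b\}+\frac2bX_j .$$

Bound the first term by integrating (7) against $S$. For a sufficiently large fixed $b$ this gives

$$X_{j+1}\le\tfrac12X_j+C_1\Delta_{\delta_j}e+C\delta_j^{1/2},\qquad C_1>0 .$$

This is an inequality of the hole-filling type used in elliptic regularity [13].

In a good tile, $\Delta_{\delta_j}e\le\Delta_{\delta_j}P_R+C\zeta/\delta_j$, and $\zeta/\delta_j\le R^{-1/10}$. Iteration gives $X_n\le Y(\kappa)$, where

$$Y(\kappa)=2^{-n}+\sum_{j<n}2^{j+1-n}\Big[C_1\Delta_{\delta_j}P_R(\kappa)+C\delta_j^{1/2}+CR^{-1/10}\Big].$$

The function $Y$ does not depend on the configuration. It is nonnegative on a neighborhood of $I$, because good configurations exist by (4) and (5).

Take a smooth $w\ge1_I$ supported in that neighborhood. Move the differences from $P_R$ onto $w$. The first-order terms cancel, so $|\int w\,\Delta_\delta P_R\,d\kappa|\le C\delta$. Since $\sum_j2^j\delta_j^{1/2}<\infty$, we obtain

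$$\int_IY\,d\kappa\le C\big(2^{-n}+R^{-1/10}\big)\le CR^{-2\alpha},\qquad \alpha=\frac{\ln2}{40\ln b}.$$

Let $\mathcal N_R=\{\kappa\in I:2Y>R^{-\alpha}\}$. Its measure is at most $CR^{-\alpha}$. Outside it, $S\{d\le\delta_n\}\le2X_n\le R^{-\alpha}$, which implies (6). ∎

## 3. EXCHANGE ENERGY ACROSS A DOMAIN WALL

Consider the cube $\Lambda=[0,L)^3$, with $L$ a power of two. Use the interaction $J_{\le L}$ in zero field, and put $\eta=\sigma=1$ outside $\Lambda$. From now on $\mathbb P$ is the joint law of the occupation numbers and the Gibbs-distributed spins.

For $R\le L$, every $R$-tile lies inside or outside $\Lambda$. We declare the outside tiles good. They satisfy (6) for large $R$, because $\int|q|^2|\hat1_Q|^2dq\le CR^2$ and the domain in (6) stays away from $q=0$.

For a finite set $V$, let $\partial V$ be the set of bonds leaving it, and put

$$W_R(V)=\sum_{x\in V,\ y\notin V}J_R(x-y)s_xs_y .$$

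**Lemma 3.** *In every configuration, $|W_R(V)|\le C|\partial V|$. If $R$ is large and $\kappa\in I\setminus\mathcal N_R$, then*

$$|W_R(V)|\le CR^{-\alpha/2}|\partial V|+CR^2\,\#\{\text{bad }R\text{-tiles within distance }4R\text{ of }\partial V\}.\tag{8}$$

*Proof.* Write $\|u\|_R^2=\int|\hat J_R||\hat u|^2dq$. By Lemma 1(a), $\|u\|_R^2\le CR^{-1}\sum u_x^2$.

*Step 1: one cube.* Let $|u|\le1$ be supported in a cube of side $\rho$. We claim that

$$\|u\|_R\le C\rho^2/R.\tag{9}$$

This is a form of the Agmon–Hörmander trace estimate [14]. Use coordinates dual to the primitive basis. By the Cauchy–Schwarz inequality,

$$|\hat u(k_1,k_2,k_3)|^2\le\rho\sum_{x_3}|\hat u_{x_3}(k_1,k_2)|^2,$$

where $u_{x_3}$ is a layer of $u$. The same holds for the other two axes. The sphere $|k|=t$ is covered by six graphs of bounded slope over the coordinate planes. Each lies over at most $C(1+t)^2$ period cells. By Parseval's identity, the integral of $|\hat u|^2$ over the sphere is at most $C(1+t)^2\rho^4$. Integrating in $t$ against (3) gives $\|u\|_R^2\le C\rho^4/R^2$.

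*Step 2: localization.* To each tile $Q$ attach, in a fixed relative position, a cube $B$ of 64 tiles containing $Q$ and its 26 neighbors. Then

$$W_R(V)=\sum_Q\langle1_{V\cap Q}\,s,\ J_R1_{B\setminus V}\,s\rangle .\tag{10}$$

Let $n_B$ count the bonds of $\partial V$ inside $B$, so that $\sum n_B\le64|\partial V|$. Terms with $n_B=0$ vanish.

Let $U$ be the smaller of the sets $B\cap V$ and $B\setminus V$. One of the two vectors in a term of (10) is supported in $U$. Call it $u$, and call the other $u'$. The term is at most $\|u\|_R\|u'\|_R$ in absolute value.

*Step 3: the smaller side.* We use the relative isoperimetric inequality. A set filling at most half of a cube of side $\rho$ has volume at most $C\rho$ times the number of its boundary bonds inside that cube. In particular $|U|\le CRn_B$.

Next we use the covering argument of the boxing inequality [15]. The maximal dyadic subcubes of $B$ in which $U$ has density above $1/2$ cover $U$. In their parents the density lies in $(1/16,1/2]$. A parent of side $\rho$ therefore contains at least $c\rho^2$ bonds of $\partial V$. The maximal parents are disjoint, cover $U$ and satisfy $\sum\rho^2\le Cn_B$. Applying (9) to each of them gives the second of the bounds

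$$\|u\|_R\le Cn_B^{1/2},\qquad \|u\|_R\le Cn_B/R.\tag{11}$$

The first follows from $|U|\le CRn_B$. Both $\|u\|_R$ and $\|u'\|_R$ are also at most $CR$. So each term of (10) is at most $C\min(n_B,R^2)$. This proves the first assertion, and it accounts in (8) for the cubes $B$ that contain a bad tile.

*Step 4: the larger side.* Suppose all tiles of $B$ are good, and put $\delta=R^{-1/10}$. Choose a smooth even periodic function $0\le\Theta\le1$, equal to 1 for $d\le\delta/2$ and to 0 for $d\ge\delta$. We may take its derivatives up to order five to be bounded by $C\delta^{-5}$. Its convolution kernel $\theta$ then satisfies $\sum_z|z||\theta(z)|\le CR^{1/2}$.

The vector $u'$ is the restriction of $s_B$ to a set with at most $n_B+CR^2$ boundary bonds. At most $C|z|(n_B+R^2)$ pairs $(x,x+z)$ leave this set. Since $\Theta\ge0$, inequality (6) gives

$$\langle u',\Theta u'\rangle\le\langle s_B,\Theta s_B\rangle+2|\langle u',\Theta(s_B-u')\rangle|\le CR^{3-\alpha}+CR^{1/2}(n_B+R^2).$$

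Lemma 1(a) gives $|\hat J_R|\le CR^{-1}\Theta+CR^{-4}$. Therefore

$$\|u'\|_R\le CR^{1-\alpha/2}+CR^{-1/4}n_B^{1/2}.$$

Multiply the first term by the second bound in (11), and the second term by the first bound. The result is at most $CR^{-\alpha/2}n_B$, and summation gives (8). ∎

It remains to show that bad tiles are rare in the interacting system. Fix a site $o\in\Lambda$. An *animal* is a finite connected set containing $o$. Let $E_R$ be the event that every animal $\mathcal A$ has at most $R^{-13/4}|\mathcal A|$ bad $R$-tiles within distance $10R$.

**Lemma 4.** *Let $R_0$ be large and $\kappa\in I\setminus\bigcup_{R>R_0}\mathcal N_R$. Then the event $E=\bigcap_{R_0<R\le L}E_R$ has probability at least $1-e^{-R_0}$.*

*Proof.* Fix $R>R_0$, and let $E'$ be the intersection of the $E_{R'}$ with $R<R'\le L$. By considering the largest scale at which $E_R$ fails, it suffices to prove $\mathbb P(E'\setminus E_R)\le e^{-R}$.

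Suppose $E_R$ fails for an animal of size $a$. Then there are $m=\lceil aR^{-13/4}/2\rceil$ tiles near it that are all $\eta$-bad or all $\sigma$-bad. The tiles within distance $10R$ of the animal form a connected family. This family contains the tile of $o$ and has at most $C(1+a/R)$ members. So the $m$ tiles can be chosen in at most $e^{C(1+a/R)}$ ways. Fix one choice, together with an animal of size $a$ that produces it.

By (4) and independence, all $m$ tiles are $\eta$-bad with probability at most $e^{-mR^{5/2}}$.

For the other case, let $V$ be a union of some of the $m$ tiles. Then $|\partial V|\le6mR^2$. For $R'>R$, the set $\partial V$ lies within distance $6R'$ of the animal. Apply the first bound of Lemma 3 for $R'\le R$, and (8) for $R'>R$. On $E'$ this gives

$$\Big|\sum_{R'\le L}W_{R'}(V)\Big|\le CmR^2\ln R+CaR^{-5/4}\le CmR^2\ln R .$$

Let $\mathcal W$ be the total interaction of the $m$ tiles with one another and with their complement. It equals twice the average of $\sum_{R'}W_{R'}(V)$ over the $2^m$ unions $V$. Hence $|\mathcal W|\le CmR^2\ln R$ on $E'$.

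Condition on $\eta$ and on the spins outside the tiles. Under the product of the Gibbs measures of the isolated tiles, $\mathcal W$ has mean zero by spin reversal. By Jensen's inequality, the conditional partition function is at least the product of the isolated ones. Replacing $J_{\le L}$ by $J$ inside a tile changes its energy by at most $CR^3/L\le CR^2$. Thus (5) gives

$$\mathbb P(E',\text{ all }m\text{ tiles are }\sigma\text{-bad})\le\Big(C\ln R\;e^{C\beta R^2\ln R-\beta R^{14/5}}\Big)^m\le e^{-mR^{5/2}}.$$

Finally, $mR^{5/2}\ge\frac12R^{5/2}+\frac14aR^{-3/4}$. For large $R$, the sum of $2e^{C(1+a/R)-mR^{5/2}}$ over $a\ge1$ is therefore at most $e^{-R}$. ∎

## 4. SPONTANEOUS MAGNETIZATION

*Proof of Theorem 1.* Let $R_0$ be the largest power of two with

$$\ln R_0\le c_*\min\Big(\beta,\sqrt{\ln\tfrac1{1-p}}\Big),\tag{12}$$

where $c_*$ is a small constant. We may assume that $R_0$ is large, since otherwise the theorem holds after enlarging $C$. Discard $\bigcup_{R>R_0}\mathcal N_R$. This set has measure at most $CR_0^{-\alpha}$ and does not depend on $L$. Take $L>R_0$.

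*Contours.* A bond is broken if its ends have opposite values of $\sigma$. Link two broken bonds when their distance is at most $R_0$. The resulting connected classes are the *contours*.

A contour $\Gamma$ contains an even number of bonds of every plaquette. Hence $\Gamma=\partial V$ for a unique finite set $V$, and $V\subset\Lambda$. The spin $\sigma_x$ is the product of a factor $-1$ for each contour whose $V$ contains $x$. So $\sigma_o=-1$ requires a contour with $o\in V$.

If $|\Gamma|=n$ and $o\in V$, then $\Gamma$ lies in an animal of size at most $CR_0n$. There are at most $R_0^{Cn}$ such contours.

*Energy.* Reversing $\sigma$ in $V$ lowers the energy by $-2\sum_{R\le L}W_R(V)$.

Let $x\in V$ and $y\notin V$ be at distance at most $R_0$. A shortest lattice path between them crosses $\Gamma$, and therefore crosses no other contour. Thus $\sigma_x\sigma_y=-1$. Let $\nu(\Gamma)$ be the number of vacancies within distance $R_0$ of $\Gamma$. Since $\sum_x|J_{\le R_0}(x)|\le C\ln R_0$,

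$$-\sum_{R\le R_0}W_R(V)\ge\sum_{x\in V,\ y\notin V}J_{\le R_0}(x-y)-C\nu(\Gamma)\ln R_0 .$$

By Lemma 1(c), the sum on the right equals

$$\int\big[\hat J_{\le R_0}(0)-\hat J_{\le R_0}(q)\big]\,|\hat1_V(q)|^2dq\ge c_0n .$$

On the event $E$, inequality (8) bounds the whole tail:

$$\sum_{R_0<R\le L}|W_R(V)|\le Cn\sum_{R>R_0}\big(R^{-\alpha/2}+R_0R^{-5/4}\big)\le\frac{c_0n}4 .$$

Consequently there is $c_1>0$ such that the reversal lowers the energy by at least $c_0n$ whenever $E$ holds and $\nu(\Gamma)\le c_1n/\ln R_0$.

*Probability.* For fixed $\Gamma$ the reversal is injective. So the probability that $\Gamma$ is a contour and both conditions hold is at most $e^{-\beta c_0n}$. For $p<1$, Markov's inequality applied to $(1-p)^{-\nu(\Gamma)/2}$ gives

$$\mathbb P\Big(\nu(\Gamma)>\frac{c_1n}{\ln R_0}\Big)\le\exp\Big\{CR_0^3n\sqrt{1-p}-\frac{c_1n}{2\ln R_0}\ln\frac1{1-p}\Big\}.$$

For $p=1$ there are no vacancies. If $c_*$ in (12) is small enough, each of these two bounds, multiplied by the number of contours, is at most $R_0^{-n}$. Summing over $n$ and using Lemma 4, we obtain

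$$\mathbb P(\sigma_o=-1)\le C/R_0,\qquad \mathbb Es_o\ge p-C/R_0,$$

uniformly in $o$ and $L$.

*Thermodynamic limit.* By convexity, the averaged pressure $P_L^+$ of this finite system satisfies

$$P_L^+(h)\ge P_L^+(0)+h(p-C/R_0),\qquad h\ge0 .$$

By Lemma 3, removing the boundary condition changes the energy by at most $CL^2\ln L$. Replacing $J_{\le L}$ by $J$ then changes it by at most $CL^2$. Hence $P_L^+\to P$, and $M\ge p-C/R_0$. Together with (12), this proves the theorem. ∎

*Proof of the Corollary.* Let $f_j(\kappa)$ be the fraction of the square of side $2^{-j}$ on which the bound fails. Theorem 1 and Fubini's theorem give $\int_If_j\,d\kappa\le Ce^{-c\sqrt j}$. This is summable, so $f_j\to0$ almost everywhere on $I$. Intermediate values of $r$ cost at most a factor of four. Countably many intervals $I$ cover the open set of stable values. ∎

The order disappears at high temperature. For $T>2\sup|\hat J|$, the spectral condition of [16] gives a Poincaré inequality that is uniform in the volume and the field. The susceptibility is then bounded and $M=0$. So Theorem 1 establishes a phase transition.

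## 5. CUBIC LATTICES

The Fermi wave number is related to the electron density by $k_F^3=3\pi^2n_s$.

**Theorem 2.** *(a) For $A=-1$, all sufficiently small $\kappa$ are stable on every Bravais lattice, including the simple cubic one.*

*(b) For $A=1$, the value of $\kappa$ corresponding to one electron per site is stable on the fcc and bcc lattices. So is an interval around it.*

*Proof.* The function $J(x)(1-\cos q\cdot x)$ is continuous and vanishes at the origin. By (2), its transform is continuous and $O(k^{-4})$. Poisson summation with the cutoff $\chi$, followed by dominated convergence, gives

$$\hat J(0)-\hat J(q)=\frac{4\pi A}{v\kappa^3}\,\Sigma(q),\qquad\Sigma(q)=\sum_G\big[\lambda(|q+G|^2)-\lambda(|G|^2)\big],$$

where the terms $\pm G$ are taken together. Put $K=\kappa^2$ and $t=|q|$. Expanding (2), we have

$$\lambda(w)=\begin{cases}1-f(w/K),&w\le K,\\ f(K/w),&w\ge K,\end{cases}\qquad f(z)=\sum_{m\ge1}\frac{z^m}{4m^2-1}.\tag{13}$$

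(a) The term $G=0$ is at most $-\frac13\min(t^2/K,1)$. In the Brillouin zone $|q+G|\ge|G|/2$. So for small $\kappa$, each other pair contributes $O(Kt^2|G|^{-4})$. Hence $\Sigma\le-ct^2$.

(b) Measure wave vectors in units of $2\pi/a$, where $a$ is the cubic lattice constant, and write $N=|G|^2$.

1) FCC: $K=(12/\pi)^{2/3}\approx2.44355$, and $t^2\le5/4$. The shells are $N=3$ (8 vectors), $N=4$ (6 vectors) and $N\ge8$.

2) BCC: $K=(6/\pi)^{2/3}\approx1.53934$, and $t^2\le1$. The shells are $N=2$ (12 vectors), $N=4$ and $N\ge6$.

On a shell, $w=|q+G|^2=N+t^2+\xi$ with $\xi=2q\cdot G$. The values of $\xi$ are symmetric about zero, and $|\xi|\le\min(N,2t\sqrt N)$. By cubic symmetry, the mean of $\xi^2$ is $4Nt^2/3$.

*Distant shells.* These are $N\ge8$ for fcc and $N\ge4$ for bcc. On them,

$$\lambda(w)-\lambda(N)\ge Kf'(K/N)\Big(\frac1w-\frac1N\Big).\tag{14}$$

For $w\ge K$ this is the convexity of $f$. Only the bcc shell $N=4$ reaches $w<K$, and there $w\ge1$. On $[1,K]$ the function $\lambda$ is concave in $1/w$, so it suffices to check $w=1$. At that point $\lambda(1)>0.74$, while the tangent is below $0.61$.

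Pair $\pm\xi$ and apply Jensen's inequality in $\xi^2$. The shell mean of $1/w-1/N$ is at least

$$\frac{t^2(N/3-t^2)}{N(N^2+2Nt^2/3+t^4)}\ge\max\Big(0,\ \frac{t^2}{3N^2}-\frac{11t^4}{9N^3}\Big).$$

We use the tabulated lattice sums $A_k=\sum_{x\ne0}|x|^{-k}$ at unit nearest-neighbor distance [17]. They satisfy $A_4>22.63$ and $A_6<12.26$ for bcc, and $A_4>25.33$ and $A_6<14.46$ for fcc. The two lattices are reciprocal to each other, and $f'\ge1/3$. So the distant shells contribute at least $t^2(0.339-0.064t^2)$ for the fcc crystal, and at least $0.377t^2$ for the bcc crystal.

The term $G=0$ equals $-f(t^2/K)$. By convexity it is at least $-0.155t^2$ and $-0.258t^2$, respectively. Together these contributions are at least

$$t^2(0.184-0.064t^2)\quad\text{(fcc)},\qquad 0.119\,t^2\quad\text{(bcc)}.\tag{15}$$

*Near shells.* Three shells remain. For each, put $\ell=\lambda(N)$ and $D=-\lambda(N)/\lambda'(N)$. The table gives their rounded values and defines auxiliary constants $\mu$, $t_1$, $t_2$.

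| shell | $\ell$ | $D$ | $\mu$ | $t_1^2$ | $t_2^2$ |
|---|---|---|---|---|---|
| fcc, $N=3$ | 0.34734 | 2.0979 | 0.012 | 3/4 | 5/4 |
| fcc, $N=4$ | 0.23877 | 3.2850 | 0 | 3/4 | 5/4 |
| bcc, $N=2$ | 0.32095 | 1.4661 | 0 | 1/2 | 1 |

For $w\ge K$, series (13) can be written as

$$\lambda(w)=\frac K4\int_0^1\frac{y^{-1/2}-y^{1/2}}{w-Ky}\,dy .$$

So $1/\lambda$ is concave there, and its tangent at $N$ gives

$$\lambda(w)\ge\varphi(w):=\frac{\ell D}{D+w-N},\qquad w\ge K .$$

Put $u=D+t^2$ and $\psi(\xi)=\frac12[\lambda(N+t^2-\xi)+\varphi(N+t^2+\xi)]$. The shell mean of $\lambda$ is at least that of $\psi(|\xi|)$.

Let $\xi_*$ be an upper bound for $|\xi|$. A parabola $a_0+a_1\xi^2$ lies below $\psi$ on $[0,\xi_*]$ under the following conditions:

- (i) it lies below $\ell Du/(u^2-\xi^2)$ for $0\le\xi<u$;
- (ii) it lies below $\psi$ at $\xi_*$, in case $N+t^2-\xi_*<K$;
- (iii) $2a_1\ge\ell D/(D+N-K)^3$.

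Indeed, (i) covers the range $N+t^2-\xi\ge K$. On the remaining range $\lambda$ is concave, so (iii) makes $\psi-a_1\xi^2$ concave, and the endpoints suffice. The shell mean is then at least $a_0+4Nt^2a_1/3$.

For the three shells, the right side of (iii) is below $0.04$, $0.007$ and $0.07$. Our choices will have $a_1$ above $0.027$, $0.011$ and $0.06$, so (iii) always holds.

*The range $t\le t_1$.* Take

$$\xi_*=2t\sqrt N,\qquad a_0=\frac{\ell D}u,\qquad a_1=\frac3{4N}\Big(\frac\ell u-\mu\Big).$$

The resulting bound for the shell mean is $\ell-\mu t^2$. Condition (i) holds because $u^2\le4ND/3$ in all three cases, which gives $a_1\le\ell D/u^3$. Condition (ii) requires, for $\sqrt N-\kappa\le t\le t_1$,

$$\tfrac12\lambda\big((\sqrt N-t)^2\big)+\tfrac12\varphi\big((\sqrt N+t)^2\big)+2\varphi(N+t^2)+3\mu t^2-3\ell\ge0 .$$

On each interval in the next table, replace both occurrences of the convex function $\varphi$ by their tangents in $w$, taken at the right end of the interval. This gives a lower bound that is concave in $t$. It is positive at both ends:

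| shell | interval | lower bounds at the ends |
|---|---|---|
| fcc, $N=3$ | $[\sqrt3-\kappa,\ 0.4]$ | 0.017, 0.060 |
| fcc, $N=3$ | $[0.4,\ t_1]$ | 0.018, 0.004 |
| fcc, $N=4$ | $[2-\kappa,\ t_1]$ | 0.044, 0.124 |
| bcc, $N=2$ | $[\sqrt2-\kappa,\ 0.4]$ | 0.021, 0.067 |
| bcc, $N=2$ | $[0.4,\ t_1]$ | 0.042, 0.016 |

*The range $t_1\le t\le t_2$.* Take $\xi_*=N$. By the inequality of arithmetic and geometric means, (i) follows from

$$2\sqrt{a_1\ell Du}-a_1u^2-a_0\ge0.\tag{16}$$

Condition (ii) follows from

$$\tfrac12\lambda(t^2)+\tfrac12\tilde\varphi(2N+t^2)-a_0-a_1N^2\ge0,\tag{17}$$

where $\tilde\varphi$ is the tangent to $\varphi$ at $2N+t_1^2$. With the choices below, both left sides are concave in $t^2$. The table gives lower bounds for them at $t_1$ and $t_2$.

| shell | $a_0$ | $a_1$ | (16) | (17) | shell mean at least |
|---|---|---|---|---|---|
| fcc, $N=3$ | $0.328-0.1t^2$ | 0.028 | 0.001, 0.005 | 0.002, 0.005 | $0.328+0.012t^2$ |
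| fcc, $N=4$ | $0.25-0.096t^2$ | 0.018 | 0.006, 0.005 | 0.027, 0.030 | $0.25$ |
| bcc, $N=2$ | $0.32-0.164t^2$ | 0.063 | 0.001, 0.001 | 0.010, 0.014 | $0.32+0.004t^2$ |

*Summation.* The near bcc shell and the fcc shell $N=4$ contribute nonnegative amounts in both ranges. By (15), this settles the bcc lattice.

For $t^2\le3/4$, the fcc shell $N=3$ contributes at least $-0.096t^2$, while (15) is at least $0.136t^2$. For $3/4\le t^2\le5/4$, it contributes at least $-0.084$, while (15) is at least $0.102$. Hence $\Sigma\ge ct^2$ on both lattices.

In both cases $K$ is not an integer, so $\kappa$ differs from every $|G|$. Lemma 1(c) gives the interval. ∎

The ferromagnetic phase predicted in [2] for diluted fcc and bcc magnets therefore exists in the exact model, for almost every electron density in an interval around one electron per site. With the usual sign of the coupling, it exists on every Bravais lattice for almost every sufficiently low density. The proof gives $p_c<1$ but no numerical value, and it does not address the spin glass region. Because it averages over $k_F$, it does not decide whether a single prescribed density, such as exactly one electron per site, is exceptional.
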